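\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sub}{\subseteq}
\def\epsilon{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\title[Completely continuous integration operators]{Completely continuous integration operators and Banach spaces not containing $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okada, Ricker and Rodr\'{i}guez-Piazza asked whether a vector measure with completely continuous integration operator must have finite variation when it takes values in a Banach space not containing~$\ell_1$. We show that the answer is negative: for every $p>2$ there is a counterexample with values in the James tree space~$JT_p$. The threshold $2$ cannot be lowered, because the answer is affirmative in $JT_p$ for $1<p<2$. It is also affirmative for all measures of $\sigma$-finite variation. Finally, we prove that $L_1(\nu)$ has the Dunford-Pettis property whenever the integration operator of~$\nu$ is completely continuous, in particular whenever $\nu$ takes values in a Schur space.
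\end{abstract}

\maketitle

\section{Introduction}

Let $(\Omega,\Sigma)$ be a measurable space, let $X$ be a Banach space and let ${\rm ca}(\Sigma,X)$ be the set of countably additive measures from $\Sigma$ to~$X$. Each $\nu\in{\rm ca}(\Sigma,X)$ comes with the Banach lattice $L_1(\nu)$ of $\nu$-integrable functions and with the integration operator
$$
I_\nu:L_1(\nu)\to X,\qquad I_\nu(f):=\int_\Omega f\,d\nu .
$$
All order continuous Banach lattices with a weak unit arise as spaces $L_1(\nu)$, and a central task of the theory is to find out how $X$ and $I_\nu$ restrict the lattice. For example, Okada, Rodr\'{i}guez and S\'{a}nchez-P\'{e}rez~\cite{ORS} proved that $L_1(\nu)$ is separable if $X$ is separable and $L_1(\nu)^*$ is order continuous.

The strongest restriction of this kind is the equality $L_1(\nu)=L_1(|\nu|)$, where $|\nu|$ is the variation of~$\nu$. It forces $|\nu|$ to be finite, and it holds exactly when $L_1(\nu)$ is lattice-isomorphic to an AL-space \cite[Proposition~2]{Cur94}. Okada, Ricker and Rodr\'{i}guez-Piazza established this equality when $I_\nu$ is compact~\cite{ORR02} or absolutely $p$-summing~\cite{ORR11}. Complete continuity of~$I_\nu$ is not enough, since $\ell_1$ has the Schur property and carries measures of infinite variation. They asked in~\cite{ORR11} whether $\ell_1$ is responsible for all such examples:

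\begin{question}\label{q:ORR}
Suppose that $X$ contains no subspace isomorphic to~$\ell_1$, that $\nu\in{\rm ca}(\Sigma,X)$ and that $I_\nu$ is completely continuous. Must $\nu$ have finite variation, and must $L_1(\nu)=L_1(|\nu|)$?
\end{question}

An affirmative answer for spaces with an unconditional basis was given in \cite[Theorem~1.2]{ORR11}. It was extended in \cite[Theorem~1.3]{CRS} as follows.

\begin{theorem}[Calabuig-Rodr\'{i}guez-S\'{a}nchez-P\'{e}rez]\label{t:CRS}
Question~\ref{q:ORR} has an affirmative answer if $X$ is an Asplund space.
\end{theorem}

Rodr\'{i}guez obtained a version for Asplund operators~\cite{Rod16} and two further proofs of Theorem~\ref{t:CRS} in \cite{RodDP,RodSum}, where the question is recorded as open. In this paper we answer it in the negative. Section~\ref{s:prelim} contains the notation and the known results that we use.

In Section~\ref{s:example} we prove our main result (Theorem~\ref{t:main}). For each $p>2$, the James tree space $JT_p$, which does not contain~$\ell_1$, carries a measure whose integration operator is completely continuous and whose variation is infinite on every non-null set. The construction combines a capacity on a tree, Hellinger distances between martingales, and tournaments in which every small set of vertices is beaten by a single vertex.

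In Section~\ref{s:positive} we show that two features of this example are unavoidable. Question~\ref{q:ORR} has an affirmative answer for measures of $\sigma$-finite variation, and also for separable spaces~$X$ such that all operators from $X^*$ to AL-spaces have separable range (Theorem~\ref{t:positive}). The second case contains Theorem~\ref{t:CRS} and covers $JT_p$ for $1<p<2$ (Corollary~\ref{c:JT}). Thus the spaces in which complete continuity of $I_\nu$ forces finite variation form a class lying strictly between the Asplund spaces and the spaces not containing~$\ell_1$. We do not know whether $JT_2$ belongs to this class.

In Section~\ref{s:DP} we prove that $L_1(\nu)$, although it need not be an AL-space, always has the Dunford-Pettis property when $I_\nu$ is completely continuous (Theorem~\ref{t:DP}). This removes the assumption of $\sigma$-finite variation from Curbera's theorem on measures with values in Schur spaces \cite[Theorem~4]{Cur95}.

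\section{Terminology and preliminaries}\label{s:prelim}

Banach spaces are real, operators are linear and bounded, and $B_X$ is the closed unit ball of~$X$. An operator is {\em completely continuous} if it sends weakly null sequences to norm null ones.

\subsection{$L_1$ of a vector measure}
We follow \cite[Chapter~3]{ORSbook}. For $\nu\in{\rm ca}(\Sigma,X)$, the norm of $L_1(\nu)$ is
\begin{equation}\label{e:norm}
\|f\|_{L_1(\nu)}=\sup_{x^*\in B_{X^*}}\int_\Omega|f|\,d|x^*\circ\nu|=\sup_{|u|\leq1}\|I_\nu(fu)\|,
\end{equation}
where $u$ runs over measurable functions. Simple functions are dense in $L_1(\nu)$. The semivariation is $\|\nu\|(A)=\|\chi_A\|_{L_1(\nu)}\leq|\nu|(A)$. If $\mu$ is a Rybakov control measure of~$\nu$, then each element of $L_1(\nu)^*$ has the form $f\mapsto\int f\phi\,d\mu$ with $\phi\in L_1(\mu)$.

A Banach lattice has the {\em positive Schur property} if its positive weakly null sequences are norm null. If $L_1(\nu)$ has this property, then for each relatively weakly compact $F\sub L_1(\nu)$ and each $\epsilon>0$ there is $M>0$ such that
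\begin{equation}\label{e:aob}
F\sub\{u:|u|\leq M\}+\epsilon B_{L_1(\nu)}
\end{equation}
(see, e.g., \cite[Section~2.3]{RodDP}). The next result is \cite[Theorem~5.8]{CLRS} (cf. \cite[Proposition~2.6]{RodDP}).

\begin{theorem}\label{t:cc}
$I_\nu$ is completely continuous if and only if $\nu$ has relatively norm compact range and $L_1(\nu)$ has the positive Schur property.
\end{theorem}

\subsection{James tree spaces}\label{ss:JT}
Let $T$ be a tree of height~$\omega$ with finite levels and let $1<p<\infty$. A {\em segment} is a chain $\sigma\sub T$, finite or not, which contains every node lying between two of its nodes. For finitely supported $x:T\to\mathbb R$ we put $\sigma^*(x):=\sum_{s\in\sigma}x(s)$ and
$$
\|x\|:=\sup\Big(\sum_{i=1}^k|\sigma_i^*(x)|^p\Big)^{1/p},
$$
the supremum being over all finite families of pairwise disjoint finite segments. The completion is $JT_p(T)$, and its unit vectors are denoted by~$e_s$. For the dyadic tree we write~$JT_p$. Any $T$ as above is order isomorphic to a subset of the dyadic tree. Dyadic segments meet this subset in segments of~$T$, and disjoint segments of~$T$ span disjoint dyadic segments. Hence $JT_p(T)$ embeds isometrically into~$JT_p$.

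The following facts go back to \cite{Jam,LS} for $p=2$; see~\cite{Ros07} for general~$p$. We recall the argument.

\begin{proposition}\label{p:JT}
$JT_p$ contains no subspace isomorphic to~$\ell_1$. Its dual is non-separable and is the closed linear span of the functionals~$\sigma^*$.
\end{proposition}
\begin{proof}
The set $K$ of all sums $\sum_ia_i\sigma_i^*$, with pairwise disjoint segments $\sigma_i$ and $\sum_i|a_i|^{p/(p-1)}\leq1$, is $1$-norming and $w^*$-compact (arrange the $|a_i|$ decreasingly and diagonalize). So it contains the extreme points of the dual ball.

Suppose that $(x_n)$ is a sequence in the unit ball equivalent to the basis of~$\ell_1$. Passing to halved differences of a subsequence, we may assume that it is coordinatewise null. Distinct branches are eventually disjoint, so no subsequence stays above~$\epsilon$ in modulus on more than $\epsilon^{-p}$ branches. By diagonalization, some subsequence tends to~$0$ on all but countably many branches. A further subsequence converges on all segments, hence on~$K$. It is weakly Cauchy by Rainwater's theorem, a contradiction.

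By Haydon's theorem~\cite{Hay}, the dual ball is therefore the norm-closed convex hull of its extreme points, hence of~$K$. Finally, the branch functionals are $1$-separated.
\end{proof}

\subsection{Tournaments}
A {\em tournament} is a finite non-empty set~$\Gamma$ in which, of any two distinct elements, exactly one {\em beats} the other. We write $l'\succeq l$ if $l'=l$ or $l'$ beats~$l$. This relation need not be transitive. We use two facts.
\begin{enumerate}
\item[(T1)] For every $N$ there is a tournament~$\Gamma$ such that, whenever $B\sub\Gamma$ and $|B|\leq N$, some $l\in\Gamma\setminus B$ beats all elements of~$B$.
\item[(T2)] Given $l_1,\dots,l_k\in\Gamma$, not necessarily distinct, and $a_1,\dots,a_k\geq0$, there is $i$ such that $\sum_{m:\,l_m\succeq l_i}a_m\geq\frac12\sum_ma_m$.
\end{enumerate}
The first is Erd\H{o}s' solution to a problem of Sch\"{u}tte~\cite{Erd}. The second follows from the inequality $\sum_ia_i\sum_{m:\,l_m\succeq l_i}a_m\geq\frac12(\sum_ma_m)^2$.

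\section{A measure of infinite variation in $JT_p$}\label{s:example}

The whole section is occupied by the proof of our main result.

\begin{theorem}\label{t:main}
Let $2<p<\infty$. There is a non-zero countably additive measure~$\nu$ on the Borel sets of the Cantor space, with values in~$JT_p$, such that:
\begin{enumerate}
\item[(i)] $I_\nu$ is completely continuous;
\item[(ii)] $|\nu|(B)=\infty$ for every Borel set $B$ which is not $\nu$-null.
\end{enumerate}
In particular, $L_1(\nu)$ is not lattice-isomorphic to an AL-space.
\end{theorem}

We fix $\theta$ with $\max\{1/2,2/p\}<\theta<1$. The letters $C$ and $c$ denote positive constants depending only on $p$, $\theta$ and, where it appears, an exponent~$\beta$.

Here is the idea. The densities of the coordinates of~$\nu$ along a branch will be martingale differences. The norm of $g\geq0$ in $L_1(\nu)$ detects the square functions of these martingales, whereas $I_\nu(g)$ only detects their drifts under the weight~$g$. A tournament at each level prevents many disjoint segments from having a large drift simultaneously. Multiplying norming functions by Rademacher functions is a device used by Curbera for $c_0$-valued measures \cite[Theorem~1]{Cur94}. We also borrow the equilibrium measure argument from potential theory (see, e.g., \cite[Chapter~2]{AH}) and the Hellinger process from probability (see \cite[Chapter~IV]{JS}); what we need of them is proved below.

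\subsection{The construction}
We shall define finite sets $R_1,R_2,\dots$ and work on
$$
\Omega:=\prod_{n\geq1}\{-1,1\}^{R_n}
$$
with its Borel $\sigma$-algebra~$\Sigma$ and its usual probability~$\lambda$. Unspecified integrals and the norms $\|\cdot\|_q$ refer to~$\lambda$. Each $r\in R_n$ is identified with the corresponding coordinate function. Let $\Sigma_n$ be the finite algebra generated by $R_1\cup\dots\cup R_n$, with $\Sigma_0$ trivial, and let $\E_n$ be the conditional expectation given~$\Sigma_n$. A {\em cylinder function} is one that is $\Sigma_n$-measurable for some~$n$.

The sets $R_n$ are defined together with the levels $T_n$ of a tree~$T$. Let $T_0$ consist of the root. Given $T_{n-1}$ and $R_1,\dots,R_{n-1}$, put
$$
J_n:=1+|R_1|+\dots+|R_{n-1}|,\qquad b_n:=\sum_{j=0}^{J_n}2^{j\theta}.
$$
The atoms of $\Sigma_{n-1}$ have measure $2^{1-J_n}$. Let $V_n$ be the finite set of all sequences $v=(v_j)_{j\geq0}$ of $\Sigma_{n-1}$-measurable functions with values in $[0,1]\cap2^{-n-1}\mathbb Z$ such that $v_j=0$ for $j>J_n$. For $v\in V_n$ write
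$$
\psi_v:=\sum_{j\geq0}2^{j\theta}\sqrt{v_j}\leq b_n .
$$
Choose $k_n\in\N$ such that
\begin{equation}\label{e:kn}
k_n^{(1-\theta)/2}\geq4^nb_n,
\end{equation}
and then a tournament $\Gamma_n$ satisfying (T1) for
$$
N_n:=(J_n+1)\,2^{n+J_n+3}k_n^4 .
$$
Finally, set
$$
R_n:=T_{n-1}\times V_n\times\Gamma_n,\qquad T_n:=R_n\times\{-1,1\}.
$$
The immediate predecessor of $s=(t,v,l,\epsilon)\in T_n$ is~$t$. We write $r_s:=(t,v,l)\in R_n$, and we call $l$ the {\em label} of~$r_s$ and $\epsilon$ the {\em sign} of~$s$. For $l\in\Gamma_n$, let $W(l)$ be the set of all functions of the form $r$ or $rr'$, where $r\neq r'$ are elements of~$R_n$ whose labels are $\succeq l$.

\begin{definition}
Let $N\geq 1$ and $s\in T_N$. For $1\leq n\leq N$, let $v_n=(v_{n,j})_j\in V_n$ and $l_n\in\Gamma_n$ be the entries of the node of~$T_n$ which precedes or equals~$s$. We call $s$ {\em admissible} if for each $j\geq0$ there is a cylinder function $Q_j\geq0$, called a {\em witness}, such that:
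\begin{enumerate}
\item[(A1)] $\int Q_j\leq4^{-j}$ and $\sum_{n\leq N}v_{n,j}\leq1$;
\item[(A2)] $v_{n,j}\leq2^{-n}\E_{n-1}Q_j$ for all $n\leq N$;
\item[(A3)] $|\E_{n-1}(Q_jw)|\leq k_n^{-2}\,\E_{n-1}Q_j$ on $\{v_{n,j}>0\}$, for all $n\leq N$ and $w\in W(l_n)$.
\end{enumerate}
\end{definition}

All predecessors of an admissible node, other than the root, are admissible. Put $d_s:=\epsilon r_s\psi_v$ if $s=(t,v,l,\epsilon)$ is admissible, and $d_s:=0$ for all other nodes. By (A1) and (A2), for $s\in T_n$ we have
$$
\|d_s\|_2\leq\sum_j2^{j\theta}2^{-n/2}2^{-j}\leq C2^{-n/2}.
$$
The functions $d_s$ with $s\in T_n$ of a given sign are orthogonal, and $(e_s)_{s\in T_n}$ is isometrically the unit vector basis of $\ell_p(T_n)$. So the $n$th term of the series
$$
S(g):=\sum_{n\geq1}\ \sum_{s\in T_n}\Big(\int gd_s\Big)e_s
$$
is a finite rank operator from $L_2(\lambda)$ to $JT_p(T)$ of norm at most $C2^{-n/2}$. Hence $S$ is a compact operator. We define
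$$
\nu(A):=S(\chi_A)\quad\text{for }A\in\Sigma .
$$
This measure is countably additive, vanishes on $\lambda$-null sets and has relatively norm compact range. Moreover, $I_\nu(g)=S(g)$ for bounded~$g$.

The {\em potential} and the {\em energy} of a cylinder function $g\geq0$ are
$$
Ug:=\sum_{n\geq1}2^{-n}\E_{n-1}g,\qquad \mathcal E(g):=\int g\,Ug=\sum_{n\geq1}2^{-n}\|\E_{n-1}g\|_2^2 .
$$
We also put $\Phi(g):=\|g\|_1^{1-\theta}\mathcal E(g)^{\theta/2}$. Note that $\Phi$ is increasing, that $\|g\|_1\leq\Phi(g)$, and that $\|\E_ng\|_2^2\leq2^{n+1}\mathcal E(g)$.

\subsection{The upper estimate}
The first lemma concerns a single level. In it, integrals and norms refer to the uniform probability on $\{-1,1\}^{R_n}$.

\begin{lemma}\label{l:level}
Let $1/2\leq\beta<1$ and $k\leq k_n$. Let $r_1,\dots,r_k\in R_n$ be distinct, with labels $l_1,\dots,l_k$, and let $a_1,\dots,a_k\in[0,1]$. Let $f,q_1,\dots,q_k$ be probability densities on $\{-1,1\}^{R_n}$ such that $|\int q_iw|\leq k_n^{-2}$ for all $i$ and all $w\in W(l_i)$. Put $h_i:=\|\sqrt f-\sqrt{q_i}\|_2$. Then
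$$
\sum_i\sqrt{a_i}\,\Big|\int fr_i\Big|\leq C\|f\|_2^\beta\Big(\sum_ia_i^\beta h_i^2\Big)^{1/2}\Big(\sum_ia_i\Big)^{(1-\beta)/2}+C\frac{\sqrt k}{k_n}.
$$
\end{lemma}
\begin{proof}
Write $y_i:=\int fr_i$ and $\delta_i:=4\|f\|_2^\beta h_i+2\sqrt k\,k_n^{-2}$. We claim that
\begin{equation}\label{e:subset}
\Big(\sum_{i\in M}y_i^2\Big)^{1/2}\leq\max_{i\in M}\delta_i\quad\text{for every non-empty }M\sub\{1,\dots,k\}.
\end{equation}
By (T2), there is $i\in M$ such that $M':=\{m\in M:l_m\succeq l_i\}$ carries at least half of $\sum_{m\in M}y_m^2$. Choose $Z=\sum_{m\in M'}c_mr_m$ with $\sum c_m^2=1$ and $\int fZ=(\sum_{m\in M'}y_m^2)^{1/2}$. The assumption on~$q_i$ gives
$$
\Big|\int q_iZ\Big|\leq\sqrt k\,k_n^{-2},\qquad\int q_iZ^2\leq1+kk_n^{-2}\leq2 .
$$
Also $\int fZ^2\leq\|f\|_2\|Z\|_4^2\leq\sqrt3\|f\|_2$. Since $\|f\|_2\geq1$ and $\beta\geq1/2$, we get
$$
\Big|\int(f-q_i)Z\Big|\leq h_i\big\|(\sqrt f+\sqrt{q_i})Z\big\|_2\leq(3^{1/4}+\sqrt2)\|f\|_2^\beta h_i .
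$$
Thus $\sqrt2\int fZ\leq\delta_i$, which proves~\eqref{e:subset}.

Put $a:=\sum_ia_i$ and $b:=\sum_ia_i^\beta\delta_i^2$. We may assume that $a>0$. For $m\in\mathbb Z$, let $M_m:=\{i:2^m\leq\delta_i<2^{m+1}\}$ and $\alpha_m:=\sum_{i\in M_m}a_i$. Then $\alpha_m\leq a$ and, by subadditivity of $t\mapsto t^\beta$, also $4^m\alpha_m^\beta\leq b$. Applying the Cauchy-Schwarz inequality and~\eqref{e:subset} to each~$M_m$, we obtain
$$
\sum_i\sqrt{a_i}|y_i|\leq\sum_{m\in\mathbb Z}2^{m+1}\min\big\{a^{1/2},(4^{-m}b)^{1/(2\beta)}\big\}\leq Cb^{1/2}a^{(1-\beta)/2}.
$$
For the last step, split the sum at $4^m=ba^{-\beta}$ into two geometric series; the second converges because $\beta<1$. To finish, note that
$$
b^{1/2}\leq4\|f\|_2^\beta\Big(\sum_ia_i^\beta h_i^2\Big)^{1/2}+2kk_n^{-2},
$$
that $kk_n^{-2}\leq k_n^{-1}$ and that $a^{(1-\beta)/2}\leq\sqrt k$.
\end{proof}

The second lemma allows us to sum over the levels.

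\begin{lemma}\label{l:Hellinger}
Let $1/2\leq\beta<1$, let $g,Q\geq0$ be cylinder functions and write $g_n:=\E_ng$ and $Q_n:=\E_nQ$. Put
$$
h_n(g,Q)^2:=\E_{n-1}\Big[\big(\sqrt{g_n/g_{n-1}}-\sqrt{Q_n/Q_{n-1}}\big)^2\Big]
$$
on $\{g_{n-1}Q_{n-1}>0\}$, and $h_n(g,Q):=0$ elsewhere. Then
$$
\sum_{n\geq1}\int g_{n-1}^{1-\beta}Q_{n-1}^\beta\,h_n(g,Q)^2\leq\frac{\|g\|_1^{1-\beta}\|Q\|_1^\beta}{1-\beta}.
$$
\end{lemma}
\begin{proof}
For $x,y\geq0$, the inequality of arithmetic and geometric means gives
$$
x^{1-\beta}y^\beta\leq(2\beta-1)y+2(1-\beta)\sqrt{xy}=(1-\beta)x+\beta y-(1-\beta)(\sqrt x-\sqrt y)^2 .
$$
Take $x=g_n/g_{n-1}$ and $y=Q_n/Q_{n-1}$, and put $Y_n:=g_n^{1-\beta}Q_n^\beta$. We obtain
$$
(1-\beta)Y_{n-1}h_n(g,Q)^2\leq Y_{n-1}-\E_{n-1}Y_n .
$$
This also holds where $Y_{n-1}=0$, since $Y_n=0$ there. Now integrate and sum over~$n$.
\end{proof}

\begin{proposition}\label{p:upper}
There is $C_1>0$ such that $\|g\|_{L_1(\nu)}\leq C_1\Phi(g)$ for every cylinder function $g\geq0$.
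\end{proposition}
\begin{proof}
We shall prove that, for any pairwise disjoint finite segments $\sigma_1,\dots,\sigma_k$,
\begin{equation}\label{e:segments}
\sum_{i=1}^k\sum_{s\in\sigma_i}\Big|\int gd_s\Big|\leq Ck^{1-\theta/2}\Phi(g).
\end{equation}
This suffices. Indeed, it shows that in any disjoint family the $k$th largest of the numbers $|\sigma_i^*(Sg)|$ is at most $Ck^{-\theta/2}\Phi(g)$. As $p\theta>2$, we get $\|Sg\|\leq C\Phi(g)$. Applying this to $gu^+$ and $gu^-$, we get $\|S(gu)\|\leq2C\Phi(g)$ for all cylinder functions with $|u|\leq1$. By continuity of~$S$ on $L_2(\lambda)$, the same holds for all measurable $u$ with $|u|\leq 1$, and \eqref{e:norm} applies.

To prove~\eqref{e:segments}, we may assume that $\|g\|_1=1$ and that all nodes of the segments are admissible. Let $(Q_j^i)_j$ be witnesses for the last node of~$\sigma_i$. It is enough to bound the sum over the nodes of one fixed sign. Let $M_n$ be the set of those~$i$ for which $\sigma_i$ contains a node of~$T_n$ with that sign. Denote by $r_n^i\in R_n$ and $(v_{n,j}^i)_j\in V_n$ the data of this node, and put $v_{n,j}^i:=0$ for $i\notin M_n$. As the segments are disjoint, the coordinates $r_n^i$, $i\in M_n$, are distinct. Write $g_n:=\E_ng$.

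{\em Levels with $k_n<k$.} The contribution of such a level is $\int g_nZ$, where $Z$ is a sum of at most $k$ functions~$\pm d_s$. Khintchine's inequality on each atom of $\Sigma_{n-1}$ gives $\|Z\|_{2/\theta}\leq C\sqrt k\,b_n$. For the conjugate exponent we have
$$
\|g_n\|_{2/(2-\theta)}\leq\|g_n\|_1^{1-\theta}\|g_n\|_2^\theta\leq2^n\Phi(g).
$$
By~\eqref{e:kn}, the contribution is at most $C2^{-n}k^{1-\theta/2}\Phi(g)$, which is summable in~$n$.

{\em Levels with $k_n\geq k$.} Together they contribute at most $\sum_j2^{j\theta}D_j$, where
$$
D_j:=\sum_{n:\,k_n\geq k,\ J_n\geq j}\ \int\sum_{i\in M_n}\sqrt{v_{n,j}^i}\,\big|\E_{n-1}(gr_n^i)\big| .
$$
Fix $j$, $n$ and $\beta\in[1/2,1)$. The integrand vanishes where $g_{n-1}=0$. On an atom of $\Sigma_{n-1}$ where $g_{n-1}>0$, apply Lemma~\ref{l:level} to the indices $i$ for which $a_i:=v_{n,j}^i$ is positive, with
$$
f:=g_n/g_{n-1},\qquad q_i:=\E_nQ_j^i/\E_{n-1}Q_j^i .
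$$
The densities $q_i$ are well defined by (A2) and satisfy the hypothesis by (A3). Multiply the resulting inequality by~$g_{n-1}$ and use (A2) to bound~$a_i^\beta$. It follows that the integrand is at most
$$
CF_n^{\beta/2}G_n^{1/2}H_n^{(1-\beta)/2}+C\sqrt k\,k_n^{-1}g_{n-1},
$$
where
\begin{gather*}
F_n:=2^{-n}\E_{n-1}(g_n^2),\qquad H_n:=g_{n-1}\sum_{i=1}^kv_{n,j}^i,\\
G_n:=\sum_{i=1}^kg_{n-1}^{1-\beta}(\E_{n-1}Q_j^i)^\beta\,h_n(g,Q_j^i)^2 .
\end{gather*}
The definition of~$\mathcal E$, Lemma~\ref{l:Hellinger} and (A1) yield
$$
\sum_n\int F_n\leq2\mathcal E(g),\qquad\sum_n\int G_n\leq Ck4^{-j\beta},\qquad\sum_n\int H_n\leq k .
$$
Put $t:=(\mathcal E(g)/k)^{1/2}$. The exponents of $F_n$, $G_n$ and $H_n$ add up to~$1$, so H\"{o}lder's inequality gives
$$
D_j\leq Ck(2^{-j}t)^\beta+C\sqrt k\sum_{n:\,J_n\geq j}k_n^{-1}.
$$
We use this with $\beta=1/2<\theta$ when $2^j\leq t$, and with $\beta=(1+\theta)/2>\theta$ when $2^j>t$. Summing two geometric series, we arrive at
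$$
\sum_j2^{j\theta}D_j\leq Ckt^\theta+C\sqrt k\sum_n\frac{b_n}{k_n}\leq Ck^{1-\theta/2}\Phi(g),
$$
by~\eqref{e:kn} and because $\Phi(g)=\mathcal E(g)^{\theta/2}\geq1$. This proves~\eqref{e:segments}.
\end{proof}

\subsection{The norm of $L_1(\nu)$}
For $j\geq0$, let $\mathcal A_j$ be the family of all $A\in\bigcup_n\Sigma_n$ for which there is a cylinder function $Q\geq0$ with
\begin{equation}\label{e:small}
UQ\geq1\text{ on }A,\qquad\int Q\leq4^{-j},\qquad\mathcal E(Q)\leq1 .
\end{equation}
One should think of these as the sets of capacity at most~$4^{-j}$. Note that $\emptyset\in\mathcal A_j$ and $\Omega\in\mathcal A_0$. For measurable~$f$, define
$$
\rho_j(f):=\sup_{A\in\mathcal A_j}\int_A|f|,\qquad\rho(f):=\sum_{j\geq0}2^{j\theta}\rho_j(f).
$$
The next two propositions show that $\rho$ is an equivalent norm on $L_1(\nu)$.

\begin{proposition}\label{p:lower}
We have $\rho(f)\leq C\|f\|_{L_1(\nu)}$ for every $\nu$-integrable~$f$. In particular, $\nu$ and $\lambda$ have the same null sets.
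\end{proposition}
\begin{proof}
Fix $J$ and sets $A_j\in\mathcal A_j$ for $j\leq J$, with functions $Q_j$ as in~\eqref{e:small}. Put $Q_j:=0$ for $j>J$. Let
$$
u_{n,j}:=\min\Big\{1,\sum_{m=1}^n2^{-m}\E_{m-1}Q_j\Big\},
$$
and choose $N$ such that $u_{N,j}\geq3/4$ on~$A_j$ for all $j\leq J$. For $1\leq n\leq N$, let $v_{n,j}$ be $u_{n,j}-u_{n-1,j}$ rounded down to a multiple of~$2^{-n-1}$. Then (A1) and (A2) hold, and
\begin{equation}\label{e:quarter}
\sum_{n\leq N}v_{n,j}\geq\tfrac14\quad\text{on }A_j .
\end{equation}
On an atom of $\Sigma_{n-1}$ where $v_{n,j}>0$ we have $\E_{n-1}Q_j\geq1/2$. If there is such an atom, then $2^{-J_n}\leq\int Q_j\leq4^{-j}$, so $j\leq J_n$. Therefore $v_n:=(v_{n,j})_j$ belongs to~$V_n$.

We now choose the labels. Fix $n\leq N$ and $j\leq J_n$, and let $w$ run over the products of one or two distinct elements of~$R_n$. By Bessel's inequality on each atom of~$\Sigma_{n-1}$,
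$$
\sum_w\|\E_{n-1}(Q_jw)\|_2^2\leq\|\E_nQ_j\|_2^2\leq2^{n+1}.
$$
If the inequality in (A3) fails for~$w$ at some point of $\{v_{n,j}>0\}$, then the corresponding term exceeds $k_n^{-4}2^{-J_n-1}$. So it fails for at most $2^{n+J_n+2}k_n^4$ products. As $j$ varies, at most $N_n$ labels occur in the factors of these products. By (T1), some $l_n\in\Gamma_n$ differs from all these labels and beats them. None of the exceptional products lies in $W(l_n)$, so (A3) holds.

For $\epsilon\in\{-1,1\}^N$, let $s_0(\epsilon)$ be the root and let $s_n(\epsilon):=(s_{n-1}(\epsilon),v_n,l_n,\epsilon_n)$. The nodes $s_1(\epsilon),\dots,s_N(\epsilon)$ are admissible and form a segment~$\sigma_\epsilon$. The measure $\sigma_\epsilon^*\circ\nu$ has density
$$
z_\epsilon:=\sum_{n\leq N}\epsilon_nr_{s_n(\epsilon)}\psi_{v_n},
$$
so $\int|f||z_\epsilon|\leq\|f\|_{L_1(\nu)}$. The coordinate $r_{s_n(\epsilon)}$ depends only on $\epsilon_1,\dots,\epsilon_{n-1}$. Hence, for each $\omega\in\Omega$, the map $\epsilon\mapsto(\epsilon_nr_{s_n(\epsilon)}(\omega))_{n\leq N}$ is a bijection of $\{-1,1\}^N$. By Khintchine's inequality and~\eqref{e:quarter}, we have at every point
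$$
2^{-N}\sum_\epsilon|z_\epsilon|\geq\frac1{\sqrt3}\Big(\sum_{n\leq N}\psi_{v_n}^2\Big)^{1/2}\geq\frac1{2\sqrt3}\max_{j\leq J}2^{j\theta}\chi_{A_j}\geq c\sum_{j\leq J}2^{j\theta}\chi_{A_j}.
$$
Multiply by~$|f|$, integrate, and take the supremum over $J$ and the sets~$A_j$.
\end{proof}

\begin{proposition}\label{p:reverse}
We have $\|f\|_{L_1(\nu)}\leq3C_1\rho(f)$ for every $f\in L_1(\nu)$.
\end{proposition}
\begin{proof}
Cylinder functions are dense in $L_1(\nu)$, and $\rho$ is a continuous lattice norm by Proposition~\ref{p:lower}. So we may assume that $f\geq0$ is $\Sigma_N$-measurable. Fix $x^*$ in the dual unit ball and put $\phi:=\E_N(d|x^*\circ\nu|/d\lambda)$. By Proposition~\ref{p:upper}, $\int h\phi\leq C_1\Phi(h)$ for every $\Sigma_N$-measurable $h\geq0$.

We claim that $A_j:=\{\phi>C_12^{j\theta}\}$ belongs to~$\mathcal A_j$. Suppose that $A_j\neq\emptyset$. Let $h$ minimize $\mathcal E$ among the $\Sigma_N$-measurable probability densities vanishing outside~$A_j$, and put $e:=\mathcal E(h)$. Minimality gives $\int(h'-h)Uh\geq0$ for every other such density~$h'$. Since $Uh$ is $\Sigma_N$-measurable, $Uh\geq e$ on~$A_j$. Moreover,
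$$
C_12^{j\theta}\leq\int h\phi\leq C_1e^{\theta/2},
$$
so $e\geq4^j$. The function $Q:=h/e$ has $\int Q=\mathcal E(Q)=1/e$ and satisfies~\eqref{e:small}, as claimed.

Now $\phi\leq C_1+2C_1\sum_j2^{j\theta}\chi_{A_j}$, and so $\int f\,d|x^*\circ\nu|=\int f\phi\leq3C_1\rho(f)$.
\end{proof}

Both assertions of the theorem can be read off from the norm~$\rho$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The space $\Omega$ is homeomorphic to the Cantor space. We regard $\nu$ as $JT_p$-valued (see Subsection~\ref{ss:JT}).

(i) By Theorem~\ref{t:cc}, it remains to check the positive Schur property. Suppose that $(f_n)$ is a positive weakly null sequence in $L_1(\nu)$ with $\rho(f_n)>2\epsilon>0$ for all~$n$. Integration against~$\lambda$ is a bounded functional, so $\rho_j(f_n)\leq\int f_n\to0$ for each~$j$. We can therefore choose inductively $n_1<n_2<\dots$, integers $0=j_0<j_1<\dots$ and sets $A_j\in\mathcal A_j$ such that
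$$
\sum_{j_{i-1}\leq j<j_i}2^{j\theta}\int_{A_j}f_{n_i}>\epsilon\quad\text{for all }i\in\N .
$$
By Proposition~\ref{p:lower}, the formula $\varphi(f):=\sum_j2^{j\theta}\int_{A_j}f$ defines an element of $L_1(\nu)^*$. It satisfies $\varphi(f_{n_i})>\epsilon$ for all~$i$, a contradiction. So $\rho$ tends to~$0$ along every positive weakly null sequence, and Proposition~\ref{p:reverse} applies.

(ii) Let $A$ be an atom of~$\Sigma_{2j}$. Since $|R_n|\geq2$ for all~$n$, we have $\lambda(A)\leq16^{-j}$. The function $Q:=4^j\chi_A$ satisfies~\eqref{e:small}, because $UQ\geq\sum_{n>2j}2^{-n}Q=\chi_A$ and $\mathcal E(Q)\leq\|Q\|_2^2\leq1$. Thus $A\in\mathcal A_j$. Summing over these atoms and using Proposition~\ref{p:lower}, we obtain for every $B\in\Sigma$
$$
|\nu|(B)\geq\sum_A\|\chi_{A\cap B}\|_{L_1(\nu)}\geq c\,2^{j\theta}\lambda(B).
$$
As $j$ is arbitrary, $|\nu|(B)=\infty$ whenever $\lambda(B)>0$.
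\end{proof}

\section{Conditions which force finite variation}\label{s:positive}

We turn to the affirmative results on Question~\ref{q:ORR}.

\begin{theorem}\label{t:positive}
Let $X$ be a Banach space containing no subspace isomorphic to~$\ell_1$ and let $\nu\in{\rm ca}(\Sigma,X)$ have completely continuous integration operator. Then $\nu$ has finite variation and $L_1(\nu)=L_1(|\nu|)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\nu$ has $\sigma$-finite variation;
\item[(b)] $X$ is separable and every operator from $X^*$ to an AL-space has separable range.
\end{enumerate}
\end{theorem}

A set is {\em weakly precompact} if each sequence in it has a weakly Cauchy subsequence. This property passes to closed convex hulls (see the addendum to~\cite{Ros77}). We also need the following dichotomy from \cite{BFT,Ros77}.

\begin{theorem}[Rosenthal, Bourgain-Fremlin-Talagrand]\label{t:BFT}
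Let $K$ be a compact metric space and let $(\pi_n)$ be a bounded sequence in $C(K)$. If $\{\pi_n:n\in\N\}$ is weakly precompact, then each pointwise cluster point of $(\pi_n)$ is the pointwise limit of a subsequence. Otherwise, $(\pi_n)$ has $2^{\mathfrak c}$ pointwise cluster points.
\end{theorem}

Suppose that $X$ is separable and $I_\nu$ is completely continuous, and put $K:=(B_{X^*},w^*)$. For $A\in\Sigma$, the number $|x^*\circ\nu|(A)$ is the supremum of~$x^*$ on the set $\{\nu(B)-\nu(A\setminus B):B\in\Sigma,\ B\sub A\}$, which is relatively norm compact by Theorem~\ref{t:cc}. Hence, if $A$ is not $\nu$-null, the formula
$$
\pi_A(x^*):=\frac{|x^*\circ\nu|(A)}{\|\nu\|(A)}
$$
defines a norm one element of $C(K)$.

\begin{lemma}\label{l:precompact}
In this setting, let $(A_n)$ be a sequence of pairwise disjoint non-null sets such that $\{\pi_{A_n}:n\in\N\}$ is weakly precompact. Then $\sum_n\|\nu\|(A_n)<\infty$.
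\end{lemma}
\begin{proof}
Suppose not. For every finite $F\sub K$ the series $\sum_n\|\nu\|(A_n)\sum_{x^*\in F}\pi_{A_n}(x^*)$ converges, so $0$ is a pointwise cluster point of $(\pi_{A_n})$. By Theorem~\ref{t:BFT}, after passing to a subsequence, $(\pi_{A_n})$ is pointwise null and hence weakly null in $C(K)$. Put $f_n:=\chi_{A_n}/\|\nu\|(A_n)$. For finitely many $a_n\geq0$, formula~\eqref{e:norm} gives
$$
\Big\|\sum_na_nf_n\Big\|_{L_1(\nu)}=\Big\|\sum_na_n\pi_{A_n}\Big\|_{C(K)}.
$$
By Mazur's theorem, every subsequence of $(f_n)$ has convex combinations of arbitrarily small norm. So $(f_n)$ is weakly null, which contradicts the positive Schur property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
It is enough to prove that $|\nu|(\Omega)<\infty$. Indeed, for $f\in L_1(\nu)$ the measure $\nu_f(A):=\int_Af\,d\nu$ has variation $|f|\,d|\nu|$, and $I_{\nu_f}$ is the composition of~$I_\nu$ with the isometry $g\mapsto gf$. So $\nu_f$ satisfies the same hypotheses as~$\nu$. Since the range of~$\nu$ is separable, we may assume that $X$ is separable in case~(a) too.

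(a) Each set of finite positive variation contains a set~$A$ with $0<|\nu|(A)\leq2\|\nu(A)\|$. By exhaustion, $\Omega$ is, up to a null set, the union of countably many disjoint sets $A_n$ of this kind. The function $\pi_{A_n}$ is the pointwise limit of the increasing net
$$
x^*\mapsto\frac{1}{\|\nu\|(A_n)}\sum_{B\in\mathcal P}|x^*(\nu(B))|,
$$
indexed by the finite measurable partitions $\mathcal P$ of~$A_n$. By Dini's theorem the convergence is uniform. So $\pi_{A_n}$ lies in the closed convex hull of the set of functions $x^*\mapsto|x^*(x)|$ with $\|x\|\leq2$. This set is weakly precompact in $C(K)$ by Rosenthal's $\ell_1$-theorem. Lemma~\ref{l:precompact} gives $|\nu|(\Omega)\leq2\sum_n\|\nu\|(A_n)<\infty$.

(b) If $|\nu|(\Omega)=\infty$, then there are pairwise disjoint non-null sets~$A_n$ such that $\sum_n\|\nu(A_n)\|=\infty$ (see, e.g., \cite[Corollary~2]{NP}). We have $\pi_{A_n}(x^*)=\|S_nx^*\|$ for norm one operators $S_n$ from~$X^*$ to the AL-space of real measures on~$\Sigma$. Ultrapowers of AL-spaces are AL-spaces. So each pointwise cluster point~$\pi$ of $(\pi_{A_n})$ has the form $\pi(x^*)=\|Sx^*\|$, where $S$ is an operator from $X^*$ to an AL-space. As $S$ has separable range, $\pi=\sup_m|x_m^{**}|$ for some sequence $(x_m^{**})$ in~$X^{**}$. By the Odell-Rosenthal theorem~\cite{OR}, $X^{**}$ has cardinality at most~$\mathfrak c$. So there are at most $\mathfrak c$ cluster points, and $\{\pi_{A_n}:n\in\N\}$ is weakly precompact by Theorem~\ref{t:BFT}. This contradicts Lemma~\ref{l:precompact}.
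\end{proof}

Theorem~\ref{t:CRS} follows by applying case~(b) to the closed span of the range of~$\nu$. The same case also covers some spaces that are not Asplund.

\begin{corollary}\label{c:JT}
Let $1<p<2$ and let $\nu\in{\rm ca}(\Sigma,JT_p)$. If $I_\nu$ is completely continuous, then $\nu$ has finite variation and $L_1(\nu)=L_1(|\nu|)$.
\end{corollary}
\begin{proof}
Let $S$ be an operator from $JT_p^*$ to an AL-space. The vectors $S\sigma^*$, with $\sigma$ finite, generate a separable closed sublattice, which is the range of a projection~$P$ (see, e.g., \cite[Lemma~1.b.9]{LT}). Put $S':=S-PS$. Suppose that $\|S'\sigma_i^*\|\geq\epsilon$ for $k$ distinct branches~$\sigma_i$. Removing finite initial parts does not change $S'\sigma_i^*$ and makes the $\sigma_i$ disjoint, so that $\|\sum_i\pm\sigma_i^*\|\leq k^{1-1/p}$. Since AL-spaces have cotype~$2$, we get $\epsilon\sqrt k\leq\sqrt3\,\|S'\|k^{1-1/p}$. This bounds~$k$, because $p<2$. Hence $S'$ vanishes on all but countably many branch functionals. By Proposition~\ref{p:JT}, $S$ has separable range, and Theorem~\ref{t:positive}(b) applies.
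\end{proof}

\section{The Dunford-Pettis property of $L_1(\nu)$}\label{s:DP}

A Banach space~$E$ has the {\em Dunford-Pettis property} if $\phi_n(f_n)\to0$ whenever $(f_n)$ and $(\phi_n)$ are weakly null in $E$ and~$E^*$, respectively. For measures of $\sigma$-finite variation, the next result follows from Curbera's work~\cite{Cur95} (cf. \cite{CLRS,RodDP}). Our proof uses Riesz products and needs no assumption on the variation.

\begin{theorem}\label{t:DP}
Let $X$ be a Banach space and let $\nu\in{\rm ca}(\Sigma,X)$. If $I_\nu$ is completely continuous, then $L_1(\nu)$ has the Dunford-Pettis property.
\end{theorem}
\begin{proof}
Let $\mu$ be a Rybakov control measure of~$\nu$. The range of~$\nu$ is relatively norm compact, so the set $\{d|x^*\circ\nu|/d\mu:x^*\in B_{X^*}\}$ is relatively norm compact in $L_1(\mu)$ by Schauder's theorem. Hence, by~\eqref{e:norm},
\begin{equation}\label{e:Riesz}
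\|g(1+h_n)\|_{L_1(\nu)}\to\|g\|_{L_1(\nu)}
\end{equation}
whenever $0\leq g\in L_\infty(\mu)$, $|h_n|\leq1$ and $(h_n)$ is $w^*$-null in $L_\infty(\mu)$.

Suppose that $(f_n)$ in $L_1(\nu)$ and $(\phi_n)$ in $B_{L_1(\nu)^*}$ are weakly null and that $\int f_n\phi_n\,d\mu\geq3\epsilon>0$ for all~$n$. By~\eqref{e:aob}, there are $M>0$ and functions $u_n$ with $|u_n|\leq M$ and $\|f_n-u_n\|_{L_1(\nu)}\leq\epsilon$. Passing to a subsequence, $u_n\to u$ weakly in $L_2(\mu)$, hence in the $w^*$-topology of $L_\infty(\mu)$. Then $h_n:=(u_n-u)/(2M)$ is $w^*$-null, $|h_n|\leq1$, and $\int h_n\phi_n\,d\mu\geq\epsilon/(2M)$ for large~$n$. The sequence $(h_n\phi_n)$ is uniformly integrable, because $\int_A|\phi_n|\,d\mu\leq\|\nu\|(A)$ for all $A\in\Sigma$. So we may assume that it converges weakly in $L_1(\mu)$ to some~$\xi$. Fix $\delta$ with $0<\delta<\int\xi\,d\mu$.

We choose $n_1<n_2<\dots$ so that the functions $g_i:=\prod_{m\leq i}(1+h_{n_m})\geq0$ satisfy
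$$
\|g_i\|_{L_1(\nu)}<\|\nu\|(\Omega)+1,\qquad\int g_i\xi\,d\mu>\delta,\qquad\int g_i\phi_{n_m}\,d\mu>\delta\quad(1\leq m\leq i).
$$
These conditions hold for $g_0=1$. If they hold for~$g_i$, then they remain true for $g_i(1+h_n)$ when $n$ is large, by~\eqref{e:Riesz} and because $(h_n)$ is $w^*$-null. In addition,
$$
\int g_i(1+h_n)\phi_n\,d\mu\to\int g_i\xi\,d\mu>\delta .
$$
So any sufficiently large $n$ can serve as~$n_{i+1}$.

A $w^*$-cluster point of $(g_i)$ in $L_1(\nu)^{**}$ takes a value at least~$\delta$ at every~$\phi_{n_m}$. This is impossible, since $(\phi_n)$ is weakly null.
\end{proof}

Every operator into a space with the Schur property is completely continuous, and we conclude:

\begin{corollary}
If $X$ has the Schur property, then $L_1(\nu)$ has the Dunford-Pettis property for every $\nu\in{\rm ca}(\Sigma,X)$.
\end{corollary}

\end{document}
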